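\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RE}{\mathbb R}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\ome}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vv}{\mathrm v}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\title[Energy minimization on a star graph by completing a square]{Constrained energy minimization for the NLS equation on a star graph by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
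We consider the focusing nonlinear Schr\"odinger equation with nonlinearity $|\Psi|^{2\mu}\Psi$, $0<\mu\le2$, on a star graph with an attractive $\delta$ vertex. Adami, Cacciapuoti, Finco and Noja proved that, below an explicit mass $m^*$, the energy at fixed mass has a minimizer, made of equal soliton tails. We give a direct proof. To each competitor we assign a frequency, determined by its value at the vertex and by its maximum. At that frequency the action is a square plus an explicit function, and existence and uniqueness of the minimizer follow together by one-variable calculus. The proof uses no compactness argument, no rearrangement, no Gagliardo--Nirenberg inequality and no variational property of the soliton on the line. The same identity yields orbital stability and the exact mass threshold.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the theorem of Adami, Cacciapuoti, Finco and Noja \cite{ACFN1} on the ground state of the nonlinear Schr\"odinger equation (NLS) on a star graph with an attractive vertex.

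Let $\GG$ consist of $N\ge1$ copies of $[0,\infty)$, the edges, whose origins are identified to a vertex $\vv$. A function on $\GG$ is a vector $\Psi=(\psi_1,\dots,\psi_N)$ of complex functions on the half-line; derivatives and products are taken edge by edge. We write $\|\cdot\|_p$ for the norm of $L^p(\GG)$ and omit the index when $p=2$. The energy space is
\[
\EE=\{\Psi \text{ s.t. } \psi_j\in H^1(\RE^+)\text{ for all }j,\ \psi_1(0)=\dots=\psi_N(0)=:\Psi(\vv)\},
\]
with the $H^1$ norm. Throughout, $\alpha<0$ and $0<\mu\le2$. The mass and the energy are
\[
M[\Psi]=\|\Psi\|^2,\qquad
E[\Psi]=\frac12\|\Psi'\|^2-\frac1{2\mu+2}\|\Psi\|_{2\mu+2}^{2\mu+2}+\frac\alpha2|\Psi(\vv)|^2 .
\]
They are conserved by the equation
\begin{equation}\label{nls}
i\partial_t\Psi=H\Psi-|\Psi|^{2\mu}\Psi ,
\end{equation}
where $H\Psi=-\Psi''$ on those $\Psi\in\EE$ which are $H^2$ on each edge and satisfy $\sum_j\psi_j'(0)=\alpha\Psi(\vv)$. A ground state of mass $m>0$ is a minimizer for
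\begin{equation}\label{problem}
-\nu=\inf\{E[\Psi]\text{ s.t. }\Psi\in\EE,\ M[\Psi]=m\}.
\end{equation}

In \cite{ACFN1} a ground state is obtained from a concentration-compactness lemma on $\GG$. Escape along an edge is excluded by rearrangement and comparison with the soliton on the line, and the minimizer is identified by ordering the energies of all stationary states. The existence argument was extended to general graphs with potentials in \cite{CFN,C}. The shortest route known to us is the one developed by Adami, Serra and Tilli for Kirchhoff vertices \cite{AST1,AST2}, and carried out for a star graph with a nonlinear $\delta$ vertex by Adami, Boni and Dovetta \cite[Sec.~3]{ABD}. There the Brezis--Lieb lemma replaces concentration-compactness. One still needs minimizing sequences, the Gagliardo--Nirenberg and P\'olya--Szeg\H o inequalities, the solution of the problem on the line, and a separate argument to identify the minimizer. A finite-dimensional reduction, resting on a minimization theorem for the half-line, gives local minimality for every mass \cite{ACFN3}.

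We use none of these tools to prove the following two results, which are Ths.~1 and~2 of \cite{ACFN1}.

\begin{theorem}\label{t:ex}
Set
\[
m^*=2\,\frac{(\mu+1)^{1/\mu}}{\mu}\Big(\frac{|\alpha|}{N}\Big)^{\frac{2-\mu}{\mu}}\int_0^1(1-t^2)^{\frac1\mu-1}\,dt .
\]
Let $0<m\le m^*$ and, if $\mu=2$, suppose also that $m<\pi\sqrt3N/4$. Then $0<\nu<\infty$, and the infimum \eqref{problem} is attained.
\end{theorem}

The case $\mu=2$, $m=m^*$, $N\ge3$ is left out in \cite{ACFN1}; here it needs no extra work. To describe the minimizer, recall the soliton
\[
\phi_\ome(x)=[(\mu+1)\ome]^{\frac1{2\mu}}\sech^{\frac1\mu}(\mu\sqrt\ome\,x),\qquad \ome>0 .
\]
For $\ome>\alpha^2/N^2$ the \emph{$N$-tail state} $\Psi_\ome$ is defined on every edge by
\begin{equation}\label{tail}
(\Psi_\ome)_j(x)=\phi_\ome(x+\xi),\qquad \sqrt\ome\,\tanh(\mu\sqrt\ome\,\xi)=\frac{|\alpha|}{N}.
\end{equation}

\begin{theorem}\label{t:id}
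Under the hypotheses of Th.~\ref{t:ex} there is exactly one $\ome_0$ with $M[\Psi_{\ome_0}]=m$, and the set of minimizers is $\MM=\{e^{i\theta}\Psi_{\ome_0},\ \theta\in\RE\}$.
\end{theorem}

\begin{corollary}\label{c:stab}
Under the same hypotheses $\Psi_{\ome_0}$ is orbitally stable.
\end{corollary}

The proof writes the action $2E+\ome M$ as a square plus boundary terms. This device is classical, and is associated with Bogomol'nyi \cite{B} and with Modica and Mortola \cite{MM}. It cannot succeed at a fixed $\ome$, because the focusing action is unbounded from below. We therefore let the frequency depend on the competitor:
\begin{equation}\label{freq}
\ome[\Psi]=\max\Big\{\frac{\alpha^2}{N^2}+\frac{|\Psi(\vv)|^{2\mu}}{\mu+1},\ \frac{\|\Psi\|_\infty^{2\mu}}{\mu+1}\Big\}.
\end{equation}
The first entry is the frequency of the $N$-tail state which has the same height as $\Psi$ at the vertex. The second is the frequency of the soliton which has the same maximum as $|\Psi|$.

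On the line, the use of the second entry is in essence Sz.-Nagy's argument for the sharp one-dimensional interpolation inequalities \cite{N}. Our boundary terms reflect the fact that $|\Psi|$ takes the values below $|\Psi(\vv)|$ at least $N$ times and the higher ones at least twice, a count which underlies the rearrangements in \cite{AST1,ABD}. The passage from action to energy is a Legendre transform, as in \cite{DST}, and the role of convexity in $\ome$ is familiar from \cite{GSS}. What we have not found in the literature is the choice \eqref{freq} and the resulting Lem.~\ref{l:alt}. No result of these papers is used in the proofs.

Section \ref{sec2} collects a few explicit integrals. Section \ref{sec3} contains the identity for the action, and Section \ref{sec4} deduces Ths.~\ref{t:ex} and~\ref{t:id} from it. Section \ref{sec5}, on which the two theorems do not depend, treats stability and the exact threshold.

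\section{Preliminaries}\label{sec2}

In this section we express the $N$-tail state, its mass and its action through a single function. Set
\[
\beta=\frac{|\alpha|}{N},\qquad w(r)=\frac{r^\mu}{\mu+1},\qquad k_\ome(r)=\sqrt{\ome-w(r)} .
\]
The variable $r\ge0$ will stand for $|\Psi|^2$. Define $b_\ome$ and, for $\ome\ge\beta^2$, $a_\ome$ by
\[
w(b_\ome)=\ome,\qquad w(a_\ome)=\ome-\beta^2 .
\]
Thus $k_\ome$ is continuous and strictly decreasing on $[0,b_\ome]$, with $k_\ome(a_\ome)=\beta$ and $k_\ome(b_\ome)=0$.

\subsection{A first order equation}
For $x\ge0$ one has $k_\ome(\phi_\ome^2)=\sqrt\ome\tanh(\mu\sqrt\ome\,x)=-\phi_\ome'/\phi_\ome$. By \eqref{tail}, the state $\Psi_\ome$ therefore solves
\begin{equation}\label{ode}
\Psi'+k_\ome(|\Psi|^2)\Psi=0,\qquad |\Psi(\vv)|^2=a_\ome .
\end{equation}
Conversely, let $\ome>\beta^2$ and let $\Psi\in\EE$, with $|\Psi|^2\le b_\ome$, solve \eqref{ode}. Then $\psi_j(x)=\Psi(\vv)\exp(-\int_0^xk_\ome(|\psi_j|^2))$. If $\theta=\arg\Psi(\vv)$, the function $u=e^{-i\theta}\psi_j$ takes values in $(0,\sqrt{a_\ome}\,]$ and solves $u'=-k_\ome(u^2)u$, $u(0)=\sqrt{a_\ome}$. The right-hand side is smooth for $0<u<\sqrt{b_\ome}$, so this Cauchy problem has only one solution. Hence \emph{the solutions of \eqref{ode} are exactly the functions $e^{i\theta}\Psi_\ome$}.

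\subsection{Mass and action on the graph and on the line}
Let $M_\GG(\ome)=M[\Psi_\ome]$ and $M_\RE(\ome)=\int_\RE\phi_\ome^2\,dx$. Substituting $r=\phi_\ome^2$, so that $dr=-2k_\ome(r)\,r\,dx$, and then $r=b_\ome(1-t^2)^{1/\mu}$, we get
\begin{align}
M_\GG(\ome)&=\frac N2\int_0^{a_\ome}\frac{dr}{k_\ome(r)}
=N\frac{(\mu+1)^{1/\mu}}{\mu}\,\ome^{\frac1\mu-\frac12}\int_{\beta/\sqrt\ome}^1(1-t^2)^{\frac1\mu-1}dt,\label{MG}\\
M_\RE(\ome)&=\int_0^{b_\ome}\frac{dr}{k_\ome(r)}
=2\,\frac{(\mu+1)^{1/\mu}}{\mu}\,\ome^{\frac1\mu-\frac12}\int_0^1(1-t^2)^{\frac1\mu-1}dt.\label{MR}
\end{align}
Since $\mu\le2$, the function $M_\RE$ is nondecreasing, and $M_\RE(\beta^2)=m^*$. The function $M_\GG$ is continuous and strictly increasing on $[\beta^2,\infty)$. Its range is $[0,\infty)$ if $\mu<2$, and $[0,\pi\sqrt3N/4)$ if $\mu=2$.

We shall also need the two actions
\begin{align}
d_\GG(\ome)&:=N\int_0^{a_\ome}(k_\ome(r)-\beta)\,dr=\int_{\beta^2}^\ome M_\GG(s)\,ds,\label{dG}\\
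d_\RE(\ome)&:=2\int_0^{b_\ome}k_\ome(r)\,dr=\int_0^\ome M_\RE(s)\,ds.\label{dR}
\end{align}
To check \eqref{dG}, write $k_\ome(r)-\beta=\int_{\beta^2+w(r)}^\ome\frac{ds}{2k_s(r)}$ and exchange the order of integration. Formula \eqref{dR} is the same computation with $N=2$ and $\beta=0$.

\section{Completing the square}\label{sec3}

In this section we bound the action of an arbitrary function from below. Given $\Psi\in\EE$, $\Psi\ne0$, set
\[
a=|\Psi(\vv)|^2,\qquad b=\|\Psi\|_\infty^2 .
\]
Since $\Psi$ is continuous and vanishes at infinity, $b=|\psi_l(y)|^2$ for some edge $l$ and some $y\ge0$. Let $\sigma$ equal $-1$ on the interval $(0,y)$ of the edge $l$, and $+1$ on the rest of $\GG$.

\begin{lemma}\label{l:sq}
Let $\ome\ge w(b)$ and write $k=k_\ome(|\Psi|^2)$. Then
\begin{align}
2E[\Psi]+\ome M[\Psi]&=\|\Psi'+k\Psi\|^2+N\int_0^a(k_\ome-\beta)\,dr\label{sq1}\\
&=\|\Psi'+\sigma k\Psi\|^2+N\int_0^a(k_\ome-\beta)\,dr+2\int_a^bk_\ome\,dr.\label{sq2}
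\end{align}
\end{lemma}

\begin{proof}
By the definition of $k_\ome$, the left-hand side is $\|\Psi'\|^2+\|k\Psi\|^2-N\beta a$. The function $K(s)=\int_0^sk_\ome\,dr$ is $C^1$ on $[0,b]$, and on each edge
\[
2k\Re(\overline{\psi_j}\,\psi_j')=\big(K(|\psi_j|^2)\big)' .
\]
The integral of this expression over an edge is $-K(a)$. So the cross term in $\|\Psi'+k\Psi\|^2$ equals $-NK(a)$, which is \eqref{sq1}. Reversing the sign on $(0,y)$ adds $-2(K(b)-K(a))$ to the cross term, which gives \eqref{sq2}.
\end{proof}

We now choose $\ome$ as in \eqref{freq}.

\begin{lemma}\label{l:alt}
Let $\ome=\ome[\Psi]=\max\{\beta^2+w(a),\,w(b)\}$, so that $\ome\ge\beta^2$.
\begin{enumerate}[i)]
\item If $w(b)\le\beta^2+w(a)$, then $a=a_\ome$ and
\[
2E[\Psi]+\ome M[\Psi]=d_\GG(\ome)+\|\Psi'+k_\ome(|\Psi|^2)\Psi\|^2 .
\]
\item If $w(b)>\beta^2+w(a)$, then
\[
2E[\Psi]+\ome M[\Psi]>\min\{d_\GG(\ome),\,d_\RE(\ome)\}.
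\]
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of \emph{i)}. Here $w(a)=\ome-\beta^2$, so $a=a_\ome$, and the formula is \eqref{sq1}.

Proof of \emph{ii)}. Here $b=b_\ome$ and $0\le a<a_\ome$. By \eqref{sq2}, the action equals $\|\Psi'+\sigma k\Psi\|^2+h(a)$, where
\[
h(s)=N\int_0^s(k_\ome-\beta)\,dr+2\int_s^{b_\ome}k_\ome\,dr,\qquad h'(s)=(N-2)k_\ome(s)-N\beta .
\]
The function $h$ is strictly decreasing if $N\le2$, and strictly concave if $N\ge3$. In both cases
\[
h(a)\ge\min\{h(a_\ome),h(0)\}\ge\min\{d_\GG(\ome),d_\RE(\ome)\},
\]
and the first inequality is strict if $a>0$. If $a=0$, the square is positive instead. Otherwise $\psi_l$ would solve the linear equation $\psi_l'=k\psi_l$ on $(0,y)$ with $\psi_l(0)=0$, and $b$ would vanish.
\end{proof}

\section{Constrained energy minimization}\label{sec4}

At fixed mass $m$, Lem.~\ref{l:alt} reduces problem \eqref{problem} to the study of two functions of one variable,
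\[
F_\GG(\ome)=d_\GG(\ome)-m\ome,\qquad F_\RE(\ome)=d_\RE(\ome)-m\ome .
\]
By \eqref{dG} and \eqref{dR}, their derivatives are $M_\GG-m$ and $M_\RE-m$.

\begin{proof}[Proof of Theorems \ref{t:ex} and \ref{t:id}]
By hypothesis $m$ lies in the range of the strictly increasing function $M_\GG$. So $M_\GG(\ome_0)=m$ for exactly one $\ome_0>\beta^2$, and $\ome_0$ is the only minimum point of $F_\GG$ on $[\beta^2,\infty)$. By \eqref{ode} and \eqref{sq1},
\begin{equation}\label{low}
2E[\Psi_{\ome_0}]=F_\GG(\ome_0)<F_\GG(\beta^2)=-m\beta^2 .
\end{equation}
On $[\beta^2,\infty)$ we have $F_\RE'\ge m^*-m\ge0$, whence
\begin{equation}\label{high}
F_\RE(\ome)\ge F_\RE(\beta^2)>-m\beta^2>F_\GG(\ome_0)\qquad\text{for all }\ome\ge\beta^2 .
\end{equation}

Now take any $\Psi\in\EE$ with $M[\Psi]=m$, and let $\ome=\ome[\Psi]$. In case \emph{ii)} of Lem.~\ref{l:alt}, by \eqref{high},
\[
2E[\Psi]>\min\{F_\GG(\ome),F_\RE(\ome)\}\ge F_\GG(\ome_0).
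\]
In case \emph{i)},
\begin{equation}\label{casei}
2E[\Psi]=F_\GG(\ome)+\|\Psi'+k_\ome(|\Psi|^2)\Psi\|^2\ge F_\GG(\ome_0).
\end{equation}
Equality in \eqref{casei} forces $\ome=\ome_0$ and \eqref{ode}, that is, $\Psi\in\MM$. Hence the minimizers are exactly the elements of $\MM$, and $-\nu=E[\Psi_{\ome_0}]$. This number is finite, and it is negative by \eqref{low}.
\end{proof}

\begin{remark}
The bound $m\le m^*$ enters only through \eqref{high}. The separating level $-m\beta^2$ is twice the ground state energy of the linear problem; it is also the level of comparison in \cite{C}.
\end{remark}

\section{Orbital stability and the exact threshold}\label{sec5}

In this section we draw two more consequences from Lem.~\ref{l:alt}, in which the mass is no longer assumed to be small.

\subsection{Orbital stability}
Here, and only here, we quote a result, namely the well-posedness of \eqref{nls} \cite[Props.~2.1 and 2.2]{ACFN2}. For every datum in $\EE$, the Duhamel form of \eqref{nls} has a unique maximal solution in $C^0([0,T),\EE)\cap C^1([0,T),\EE^\star)$, where $\EE^\star$ is the dual of $\EE$. This solution conserves $M$ and $E$, and if $T<\infty$ its $H^1$ norm diverges as $t\to T$.

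The next statement contains Cor.~\ref{c:stab}. For $\mu<2$ and $N\ge3$ it is the main theorem of \cite{ACFN3}. We follow the contradiction argument of Cazenave and Lions \cite{CL}, with the square in \eqref{sq1} supplying the convergence. Distances are taken in $H^1$.

\begin{proposition}
Let $\ome_0>\beta^2$ and $\MM=\{e^{i\theta}\Psi_{\ome_0},\ \theta\in\RE\}$. For every $\ve>0$ there is $\delta>0$ such that any solution of \eqref{nls} starting within distance $\delta$ of $\MM$ exists for all $t\ge0$ and stays within distance $\ve$ of $\MM$.
\end{proposition}

\begin{proof}
Set $m=M_\GG(\ome_0)$, so that $\ome_0$ is again the only minimum point of $F_\GG$. The quantities $a$ and $b$ are continuous on $\EE$, phase invariant, and equal on $\MM$. We may therefore take $\ve$ so small that case \emph{i)} of Lem.~\ref{l:alt} holds whenever $\dist(\Psi,\MM)\le\ve$.

If the claim fails, there are solutions which start arbitrarily close to $\MM$ and reach distance $\ve$ from it. By the conservation laws we obtain $\Phi_n\in\EE$, $n\ge1$, with
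\[
\dist(\Phi_n,\MM)=\ve,\qquad M[\Phi_n]\to m,\qquad 2E[\Phi_n]\to F_\GG(\ome_0).
\]
Along a subsequence, $\Phi_n\to\Phi$ weakly in $\EE$ and locally uniformly. In particular $\ome_n=\ome[\Phi_n]=\beta^2+w(|\Phi_n(\vv)|^2)$ converges. With $g_n=k_{\ome_n}(|\Phi_n|^2)$, Lem.~\ref{l:alt} gives
\[
F_\GG(\ome_n)+\|\Phi_n'+g_n\Phi_n\|^2=2E[\Phi_n]+\ome_n(M[\Phi_n]-m)\to F_\GG(\ome_0).
\]
Hence $\ome_n\to\ome_0$ and $\Phi_n'+g_n\Phi_n\to0$ in $L^2$. Moreover $g_n\to k_{\ome_0}(|\Phi|^2)$ pointwise and boundedly. So $\Phi$ solves \eqref{ode} with $\ome=\ome_0$, and $\Phi\in\MM$.

It follows that $\|\Phi_n\|\to\|\Phi\|$, so $\Phi_n\to\Phi$ in $L^2$. By dominated convergence $g_n\Phi_n\to k_{\ome_0}(|\Phi|^2)\Phi=-\Phi'$ in $L^2$, and thus $\Phi_n'\to\Phi'$ in $L^2$. This contradicts $\dist(\Phi_n,\MM)=\ve$.
\end{proof}

\subsection{The exact threshold}
The constant $m^*$ is not optimal for $\mu<2$ \cite[Rem.~4.1]{ACFN1}, while for $N\ge3$ there is no ground state of large mass \cite[Sec.~2]{ACFN3}. Both facts are contained in the following statement, whose analogue for a nonlinear vertex is \cite[Th.~1.1]{ABD}.

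\begin{proposition}
Let $0<\mu<2$. There is $m_c\in(m^*,\infty]$, finite exactly when $N\ge3$, such that the infimum \eqref{problem} is attained if and only if $m\le m_c$. In that case the minimizer is the $N$-tail state of mass $m$, up to a phase.
\end{proposition}

\begin{proof}
Given $m>0$, define $\ome_0$ and $\ome_\RE$ by $M_\GG(\ome_0)=M_\RE(\ome_\RE)=m$. Then $e_\GG=F_\GG(\ome_0)$ and $e_\RE=F_\RE(\ome_\RE)$ are the minima of $F_\GG$ and $F_\RE$. On $\MM$ we have $2E=e_\GG$. By Lem.~\ref{l:alt} and the equality case of \eqref{casei}, every other function of mass $m$ has $2E>\min\{e_\GG,e_\RE\}$.

Identity \eqref{sq1}, with $N=2$ and $\beta=0$, shows that $e_\RE$ is twice the energy of $\phi_{\ome_\RE}$ on the line. Approximating $\phi_{\ome_\RE}$ in $H^1(\RE)$ by compactly supported functions of mass $m$, and placing these inside an edge, we get $-2\nu\le e_\RE$. Thus $-2\nu=\min\{e_\GG,e_\RE\}$. The infimum is attained if and only if $D(m):=e_\GG-e_\RE\le0$, and then only on $\MM$.

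Since $F_\GG'(\ome_0)=F_\RE'(\ome_\RE)=0$, differentiation in $m$ and \eqref{MR} give
\[
D'(m)=\ome_\RE-\ome_0=\ome_0\big(q^{\frac{2\mu}{2-\mu}}-1\big),\qquad q=\frac{M_\GG(\ome_0)}{M_\RE(\ome_0)} .
\]
By \eqref{MG} and \eqref{MR}, $q$ increases strictly from $0$ to $N/2$ as $m$ runs over $(0,\infty)$. Also $D(m)\to0$ as $m\to0$. If $N\le2$, it follows that $D<0$ everywhere, and we set $m_c=\infty$. If $N\ge3$, then $D$ first decreases and then increases to $+\infty$, so it has a single zero $m_c$. Finally, at $m=m^*$ we have $\ome_\RE=\beta^2$, and \eqref{high} gives $D(m^*)<0$. Hence $m_c>m^*$.
\end{proof}

\end{document}
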